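# Extension of holomorphic functions from arbitrary hypersurfaces with Hardy space estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D\subset\mathbb C^n$ be a strictly convex domain and let $X$ be any divisor of $D$. It may be singular or non-reduced, have infinitely many components, and admit no continuation across $bD$. We ask when the trace of $H^p(D)$ on $X$ is described by local conditions, such as divided differences. For $n=2$ and each $0<p<\infty$, we prove that this happens if and only if $X$ satisfies the uniform Blaschke condition and is uniformly minimal in $H^p$. The extension is then given by a linear operator. In every dimension, it happens for some $p>0$ if and only if the uniform Blaschke condition holds. These results are analogues for hypersurfaces of the interpolation theorem of Carleson, Shapiro and Shields.

## 1. Introduction

A holomorphic function on an analytic subset $X$ of a pseudoconvex domain $D$ extends to $D$ by Cartan's Theorem B, but with no control of its size. Estimates were first obtained for manifolds. In strictly pseudoconvex domains, Henkin [He] treated bounded functions and Cumenge [Cu] Hardy spaces, and Amar [Am2] dispensed with transversality. The $L^2$ case is the theorem of Ohsawa and Takegoshi [OT].

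Singularities change the problem. Berndtsson's $L^2$ theorem [Be2] forces the function to vanish at them, and Diederich and Mazzilli [DM] found bounded functions with no $L^2$ extension. Alexandre and Mazzilli [AM1] identified the obstruction as the divided differences between the sheets of $X$ in Koranyi balls. They obtained $L^q$ and $BMO$ extensions from singular curves transverse to the boundary of a strictly convex domain of $\mathbb C^2$, and they treated $\mathbb C^n$ in [AM2].

In these results on singular varieties, $X$ is defined in a neighborhood of $\overline D$. In the disc this would mean that $X$ is finite, whereas the theory there concerns infinite sets. Carleson [Ca] and Shapiro and Shields [SS] characterized the interpolating sequences for $H^p$. Their finite unions are the sets on which the trace is described by divided differences or by local quotient norms [BNO, Ha, Lu]. For hypersurfaces which do not continue across the boundary, we know only of sufficient conditions. Those of Amar [Am1] and Thomas [Th] concern special hypersurfaces such as unions of hyperplanes. Those of Forgács and Varolin [FV] concern smooth, uniformly flat hypersurfaces and Bergman spaces. We give here necessary and sufficient conditions, with no a priori assumption on $X$.

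Let $D=\{\rho<0\}\subset\mathbb C^n$, $n\ge2$, be bounded, where $\rho$ is smooth with positive definite real Hessian. Put $\delta=-\rho$. Let $X$ be the divisor of a function $f\in\mathcal O(D)$, $f\not\equiv0$, and let $\mathcal O(X)=\mathcal O(D)/f\mathcal O(D)$. An *extension* of $g\in\mathcal O(X)$ to an open set is a holomorphic function on that set which is congruent to $g$ modulo $f$. For $a\in D$ set
$$|\xi|_a^2=\frac{|\xi|^2}{\delta(a)}+\frac{|\partial\rho(a)\cdot\xi|^2}{\delta(a)^2},\qquad P_r(a)=\{z:\ |z-a|_a<r\}.$$
These norms are comparable to the metric $\beta=i\partial\bar\partial\log(1/\delta)$. Fix $r_0>0$ such that $\delta(z)/\delta(a)$ and $|\cdot|_z/|\cdot|_a$ lie in $[\frac12,2]$ for all $a\in D$ and $z\in P_{r_0}(a)$. Fix also $0<\kappa\le r_0/100$. We define
$$[g]_a=\inf\Big\{\sup_{P_\kappa(a)}|G|:\ G\text{ extends }g\text{ to }P_\kappa(a)\Big\},$$
$$\mu_X=\delta^n\,\beta^{n-1}\wedge[X],\qquad \|g\|_{p,X}^p=\int[g]_a^p\,d\mu_X(a).$$
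Let $T^p(X)$ be the space of all $g$ with $\|g\|_{p,X}<\infty$. For a hyperplane through the center of the ball it is the Bergman space, which is the classical trace of $H^p$. We say that $X$ is **$H^p$-interpolating** if $H^p(D)|_X=T^p(X)$.

Two conditions will occur. The first is the *uniform Blaschke condition*, under which Varopoulos [Va] proved that $X$ is the zero set of an $H^p$ function for some $p>0$.

**(UB)** $\mu_X$ is a Carleson measure.

The second is *uniform minimality* in $H^p$.

**(M$_p$)** There are $0<r_1\le r_0/2$ and $C>0$ such that, for every $a\in X$, some $F_a\in H^p(D)$ divisible by $f$ satisfies
$$F_a/f\ \text{ has no zero in }P_{r_1}(a),\qquad \sup_{P_{r_1}(a)}|F_a|\ge1,\qquad \|F_a\|_p^p\le C\delta(a)^n.$$

For a separated sequence in the disc, (M$_p$) is Carleson's product condition. Our main result is the following.

**Theorem 1.1.** *Let $n=2$ and $0<p<\infty$. A divisor $X$ is $H^p$-interpolating if and only if it satisfies* (UB) *and* (M$_p$). *In this case there is a bounded linear extension operator $T^p(X)\to H^p(D)$.*

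If the exponent is not prescribed, the answer is purely geometric and holds in every dimension.

**Theorem 1.2.** *Let $n\ge2$.*

(a) *$X$ is $H^p$-interpolating for some $p>0$ if and only if it satisfies* (UB). *It is then $H^p$-interpolating for all small $p>0$.*

(b) *If $X$ satisfies* (UB) *and* (M$_q$), *it is $H^p$-interpolating whenever $1/p>1/q+1/2$.*

On a reduced divisor, the trace can be recognized from the values of $g$ alone. Consider distinct collinear points $z_0+\lambda_iv$, $0\le i\le l$, of $X\cap P_\kappa(a)$, with $|v|_a=1$. Form the divided difference of $\lambda\mapsto g(z_0+\lambda v)$ at $\lambda_0,\dots,\lambda_l$. Let $c^{(m)}(g,a)$ be the supremum of the moduli of all such divided differences with $l\le m$.

**Theorem 1.3.** *Let $X$ be reduced and satisfy* (UB). *Assume* (M$_p$) *with $n=2$, or* (M$_q$) *with $1/p>1/q+1/2$. There is an integer $m$, depending on $X$, such that $g\in\mathcal O(X)$ has an extension in $H^p(D)$ if and only if $\int c^{(m)}(g,a)^p\,d\mu_X(a)<\infty$.*

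Contrary to what happens in the disc, the exponent matters: every $p_0\in(0,\infty]$ is the critical exponent of some smooth curve satisfying (UB). The curves of [AM1] satisfy the conditions of Theorem 1.1 for all $p$, whether or not they are transverse. We do not treat $p=\infty$, and we do not know whether Theorem 1.1 holds for $n\ge3$.

Theorem 1.2 rests on a boundary $L^2$ estimate going back to Berndtsson [Be1]. Its weight is corrected in the manner of Skoda [Sk] and is exponentially integrable, as in [Va]. This method cannot reach the exponent of Theorem 1.1.

For that theorem we use Hörmander's Koszul complex [Ho2], with the functions $F_a/f$ as generators. They are unbounded, and products of two of them are not integrable enough. The new point is that in $\mathbb C^2$ the obstruction has top degree. It can therefore be removed along complex lines, on which outer functions compensate for the unboundedness. A self-improvement of (M$_p$) then gives the exact exponent. For sequences in the ball, Amar [Am3] passed from uniform minimality to interpolation with an arbitrarily small loss of exponent.

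Section 2 contains notations and tools, and Theorem 1.2 is proved in Section 3. We construct the extension operator in Section 4. In Section 5 we estimate it and prove Theorem 1.1. Section 6 deals with divided differences and Section 7 with examples.

## 2. Notations and tools

### 2.1. Notations

We assume $\delta\le1$. The constants in $\lesssim$ and $\approx$ may depend on $D$, $X$, the exponents and the fixed radii. They never depend on points, indices, $g$, or the parameter $\varepsilon$ below. The letter $N$ denotes an integer which is large in terms of the exponents in use.

### 2.2. Koranyi balls

Put $\Phi(a,z)=\delta(a)+\partial\rho(a)\cdot(a-z)$, $d=|\Phi|$ and $k_a=\delta(a)/\Phi(a,\cdot)$. Strict convexity gives
$$2\operatorname{Re}\Phi(a,z)\ge\delta(a)+\delta(z)+c|a-z|^2 .$$
Up to constants, $d$ is symmetric and satisfies the triangle inequality. The set $Q(a,t)=\{z\in\overline D: d(z,a)<t\}$ has volume $\lesssim t^{n+1}$, and it meets each level set of $\delta$ near $bD$ in area $\lesssim t^n$. A measure $\mu$ on $D$ is *Carleson* if $\mu(Q(a,t))\lesssim t^n$.

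The *normalized coordinates* $w=w^a$ are affine coordinates centered at $a$ and orthonormal for $|\cdot|_a$. In them $dV\approx\delta(a)^{n+1}dV(w)$. The function $\rho_a=\rho/\delta(a)$ is convex with bounded second derivatives, and $\ell_a=\partial\rho_a(0)$ has norm at most $1$. On $D$,
$$k_a=(1-\ell_a(w))^{-1},\qquad |k_a|\le2,\qquad |k_a|\approx(1+|w|)^{-1}.\tag{2.1}$$
For a form $\theta$, $|\theta|_a$ denotes the size of its coefficients in these coordinates. If $z\in D$ and $|w(z)|$ is bounded, then $\delta(z)\lesssim\delta(a)$ and $|\theta|_z\lesssim|\theta|_a$.

We call a holomorphic function $F$ on a Koranyi ball *normalized* if $\log|F|$ is bounded in $L^1(dV(w))$ by a uniform constant. The following facts hold after shrinking the ball by a fixed factor.

- **(N1)** If $|F|\lesssim1$, and $\sup|F|\gtrsim1$ on a smaller ball, then $F$ is normalized. Conversely, a normalized function is bounded, and its supremum on any ball of fixed radius is $\gtrsim1$.
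- **(N2)** If $F$ is normalized and $h$ is holomorphic, then $|h|\lesssim\sup|Fh|$.
- **(N3)** If $F_1,F_2$ are normalized and have the same divisor, then $\log|F_1/F_2|$ is bounded with all its derivatives.
- **(N4)** Under (UB), $X$ has a normalized defining function $f_a$ on $P_{r_0/2}(a)$, for every $a\in D$.

The first three follow from the mean value inequality and the compactness of families of plurisubharmonic functions. For (N4), condition (UB) bounds the mass of $[X]$ in $\{|w|<r_0\}$. A closed positive $(1,1)$-current of bounded mass has, on a smaller ball, a potential bounded in $L^1$.

### 2.3. Hardy spaces and Carleson measures

For a large fixed $K$, put
$$F^*(z)=\sup_{P_{r_0}(z)}|F|,\qquad \mathcal Mh(\xi)=\sup\{|h(z)|:\ d(z,\xi)\le K\delta(z)\},\quad \xi\in bD .$$
We use the following classical estimates [Ho1, St], valid for $0<p<\infty$ and every Carleson measure $\mu$:
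$$\|\mathcal MF^*\|_{L^p(bD)}\approx\|F\|_p,\qquad \int|h|\,d\mu\lesssim\int_{bD}\mathcal Mh\,d\sigma .\tag{2.2}$$
In particular $F^*(a)^p\lesssim\delta(a)^{-n}\|F\|_p^p$, so the functions $F_a$ of (M$_p$) are normalized. Moreover $\mathcal Mk_a\lesssim|k_a|$, and $\int_{bD}|k_a|^sd\sigma\lesssim\delta(a)^n$ for $s>n$.

The measures $d\nu_\varepsilon=\varepsilon\delta^{\varepsilon-1}dV$, $0<\varepsilon<\frac12$, are uniformly Carleson. The integral of $|G|^p$ over $\{\delta=s\}$ increases, up to a constant, as $s$ decreases to $0$. This gives:

**(L)** If the functions $G_\varepsilon$ are holomorphic and $\int|G_\varepsilon|^pd\nu_\varepsilon\le A$, then along a sequence $\varepsilon\to0$ they converge locally uniformly to some $G$ with $\|G\|_p^p\lesssim A$.

Given points $a_j$, we write $\delta_j=\delta(a_j)$, $k_j=k_{a_j}$, $w^j=w^{a_j}$ and $\|c\|_p^p=\sum c_j^p\delta_j^n$.

**Lemma 2.1.** *Assume that the masses $\delta_j^n$ at the points $a_j$ form a Carleson measure. Let $c_j\ge0$, let $A_j\ge0$ satisfy $\int_{bD}A_j^q\,d\sigma\lesssim\delta_j^n$, and put $\Sigma=\sum c_jA_j|k_j|^N$.*

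(i) *If $p<q$, or $p=q\le1$, then $\|\Sigma\|_{L^p(bD)}\lesssim\|c\|_p$.*

(ii) *If $1<s<q<t$, $\|c\|_s^s\le\alpha\lambda^s$ and $\|c\|_t^t\le\alpha\lambda^t$, then $\|\Sigma\|_{L^q(bD)}^q\lesssim\alpha\lambda^q$.*

(iii) *For some $\gamma>0$ depending only on $D$ and the Carleson constant,*
$$\int_{bD}\Big(\exp\big(\gamma\textstyle\sum|k_j|^{n+1}\big)-1\Big)d\sigma\lesssim\sum\delta_j^n.$$

*Proof.* For $p\le1$, (i) follows from subadditivity, since $\int A_j^p|k_j|^{Np}d\sigma\lesssim\delta_j^n$ by Hölder's inequality.

For the other cases we use duality. Let $M$ be the Hardy–Littlewood maximal operator on $bD$, and let $h\ge0$. Put $h_j=\inf (Mh^{q'})^{1/q'}$, the infimum being taken over $bD\cap Q(a_j,K\delta_j)$. Hölder's inequality and the Carleson condition give respectively
$$\int hA_j|k_j|^Nd\sigma\lesssim\delta_j^nh_j,\qquad \sum_{h_j>\tau}\delta_j^n\lesssim\sigma\{Mh^{q'}>\tau^{q'}\}.$$
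Thus $h\mapsto(h_j)$ is of strong type $p'>q'$, which gives (i), and of weak type $q'$. The hypothesis of (ii) bounds the Lorentz norm $\|c\|_{q,1}$ by $C\alpha^{1/q}\lambda$, so (ii) follows.

The same argument with $A_j=1$ and $q'=1$ gives $\|\sum|k_j|^{n+1}\|_{L^m}\le Cm(\sum\delta_j^n)^{1/m}$ for $m\ge1$. Summing the exponential series proves (iii). ∎

### 2.4. Two solutions of the $\bar\partial$-equation

**Lemma 2.2.** *Let $\omega$ be a smooth $\bar\partial$-closed $(0,1)$-form on $D$. Let $\varphi$ be plurisubharmonic on $D$, and smooth and strictly plurisubharmonic near $\operatorname{supp}\omega$. For $0<\varepsilon<\frac12$ there is a solution of $\bar\partial u=\omega$ such that*
$$\int|u|^2e^{-\varphi}d\nu_\varepsilon\le2\int|\omega|^2_{i\partial\bar\partial\varphi}\,e^{-\varphi}\,\delta^{-1}dV,$$
*provided that the right side is finite.*

*Proof.* By regularization on the domains $\{\delta>s\}$, we may assume $\varphi$ smooth. Let $\tau,A$ be bounded, smooth, positive functions such that
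$$\Theta=\tau\, i\partial\bar\partial\varphi-i\partial\bar\partial\tau-A^{-1}i\partial\tau\wedge\bar\partial\tau\ge0 .$$
The twisted $L^2$ estimate [De, §3] gives a solution with $\int(\tau+A)^{-1}|u|^2e^{-\varphi}dV\le2\int|\omega|_\Theta^2e^{-\varphi}dV$. Take $\tau=\delta^{1-\varepsilon}$ and $A=(1-\varepsilon)\tau/\varepsilon$. Then $\tau+A=\tau/\varepsilon$ and $\Theta=\tau\,i\partial\bar\partial\varphi+(1-\varepsilon)\delta^{-\varepsilon}i\partial\bar\partial\rho\ge\tau\,i\partial\bar\partial\varphi$. ∎

**Lemma 2.3.** *Let $n=2$ and $R>0$. Let $\theta$ be a bounded, measurable, $\bar\partial$-closed $(0,1)$-form on $D$ which vanishes where $|w^a|>R$. There is a solution of $\bar\partial v=\theta$, linear in $\theta$, with $|v|\le C_R\sup|\theta|_a$.*

*Proof.* Work in the coordinates $w^a$ and put $b=\partial_\zeta|\zeta-z|^2/|\zeta-z|^2$. By [BA], a solution is $v=\int_D\theta\wedge\mathcal K$, where
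$$\mathcal K(\zeta,z)=C_0\,k_\zeta(z)^2\,b\wedge\bar\partial b+C_1\,k_\zeta(z)^3\,b\wedge\bar\partial(\partial\rho_a/\rho_a).$$
The formula extends from smooth to bounded forms by dilation and regularization. For $|\zeta|\le R$,
$$|\mathcal K|\lesssim|\zeta-z|^{-3}+|\zeta-z|^{-1}\big(\delta(a)/d(\zeta,z)\big)^2 .$$
The set $\{\zeta:d(\zeta,z)<t\delta(a)\}$ has normalized volume $\lesssim t^3$. Hence, on $|\zeta|\le R$, the last factor is bounded in $L^{7/5}$, while $|\zeta-z|^{-1}$ is bounded in $L^{7/2}$. Hölder's inequality concludes. ∎

## 3. Smooth extension and $L^2$ estimates

### 3.1. Koranyi covering

As in [AM1], we first glue local extensions. Let $0<r\le\kappa/1000$. Choose a maximal family $(a_j)$ in $D$ such that the balls $P_{r/10}(a_j)$ are disjoint. The balls $P_{r/2}(a_j)$ cover $D$, and the balls $P_{r_0}(a_j)$ have bounded overlap. Put $P_j=P_r(a_j)$, and take a partition of unity $\chi_j\in C_c^\infty(P_j)$ with bounded derivatives in the coordinates $w^j$. Write $j\sim l$ if $P_j\cap P_l\neq\emptyset$. In that case $P_{2r}(a_j)\subset P_{7r}(a_l)$ and $P_{10r}(a_l)\subset P_{23r}(a_j)$.

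Let $S$ be the set of $j$ such that $P_{30r}(a_j)$ contains a point $b_j$ of $X$. Lelong's inequality gives $\mu_X(P_r(b_j))\gtrsim\delta_j^n$. So under (UB), Lemma 2.1 applies to $(a_j)_{j\in S}$.

For $g\in\mathcal O(X)$, let $G_l$ be the extension of $g$ to $P_{10r}(a_l)$ of least $L^2$ norm. It is linear in $g$, and it is zero if this ball misses $X$. Put
$$c_j=\max_{l\sim j}\ \sup_{P_{2r}(a_j)}|G_l| .$$
Then $c_j=0$ for $j\notin S$. For $j\in S$ and $b\in P_r(b_j)$ we have $P_{30r}(a_j)\subset P_\kappa(b)$, hence $c_j\lesssim[g]_b$. Therefore
$$\|c\|_p\lesssim\|g\|_{p,X}\qquad(0<p<\infty).\tag{3.1}$$

Set $\tilde g=\sum\chi_lG_l$ and $\omega=\bar\partial\tilde g/f$. On $P_j$ we have $\omega=\sum_l\frac{G_l-G_j}f\bar\partial\chi_l$, so $\omega$ is smooth and closed. For every solution of $\bar\partial u=\omega$, the function $\tilde g-fu$ is an extension of $g$.

When (M$_q$) holds, we take $r\le r_1/1000$, and for $j\in S$ we put
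$$F_j=F_{b_j},\qquad \phi_j=F_jk_j^N/f .$$
On $P_{30r}(a_j)$, the function $f\phi_j$ is a normalized defining function of $X$. By (N2) and (N3),
$$|\omega/\phi_j|_{a_j}\lesssim c_j\ \text{ on }P_j,\qquad |\phi_j/\phi_l|\approx1\ \text{ on }P_j\cap P_l .\tag{3.2}$$
On a compact subset of $D$ we have $|\phi_j|\le C\delta_j^N$, while (3.1) gives $c_j\lesssim\delta_j^{-n/p}\|g\|_{p,X}$. This ensures the locally uniform convergence of the series below.

**Lemma 3.1.** *Restriction maps $H^p(D)$ into $T^p(X)$ if and only if* (UB) *holds, and it is then continuous. If it is also onto, every $g\in T^p(X)$ has an extension with $\|G\|_p\lesssim\|g\|_{p,X}$.*

*Proof.* Since $[G]_a\le G^*(a)$, (UB) gives continuity by (2.2). By (3.1), a Cauchy sequence in $T^p(X)$ has convergent local extensions. Montel's theorem and Fatou's lemma then show that $T^p(X)$ is complete, so the closed graph and open mapping theorems apply. Finally $[k_a^N]_b\ge|k_a(b)|^N$ for $b\in X$. Continuity thus gives $\int|k_a|^{Np}d\mu_X\lesssim\delta(a)^n$ for all $a\in D$, which implies (UB). ∎

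### 3.2. Extension from a uniformly minimal divisor

*Proof of Theorem 1.2 (b).* Let $0\ne g\in T^p(X)$. We have $p<2$ and $s:=p/(2-p)<q/2$. Put
$$\Gamma_j=c_j^{2-p}|\phi_j|^2(1+|w^j|^2),\qquad \Gamma=\sum_{j\in S}\Gamma_j,\qquad\varphi=\log\Gamma .$$
The function $\varphi$ is plurisubharmonic. The form $\omega$ vanishes on $P_j$ if $c_j=0$. If $c_j>0$, then on $P_j$
$$i\partial\bar\partial\varphi\ge(\Gamma_j/\Gamma)\,i\partial\bar\partial\log\Gamma_j\gtrsim(\Gamma_j/\Gamma)\beta .$$
Hence $|\omega|^2_{i\partial\bar\partial\varphi}e^{-\varphi}\lesssim|\omega|^2_\beta/\Gamma_j\lesssim c_j^p$ on $P_j$, by (3.2). Lemma 2.2 gives solutions $u_\varepsilon$ with $\int|u_\varepsilon|^2\Gamma^{-1}d\nu_\varepsilon\lesssim\|c\|_p^p$.

By (2.1),
$$\mathcal M(|f|^2\Gamma)\lesssim\sum c_j^{2-p}(\mathcal MF_j)^2|k_j|^{2N-2}.$$
Lemma 2.1 (i), with exponents $s<q/2$, and (2.2) yield $\int(|f|^2\Gamma)^sd\nu_\varepsilon\lesssim\|c\|_p^p$. By Hölder's inequality,
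$$\int|fu_\varepsilon|^pd\nu_\varepsilon\le\Big(\int|u_\varepsilon|^2\Gamma^{-1}d\nu_\varepsilon\Big)^{p/2}\Big(\int(|f|^2\Gamma)^sd\nu_\varepsilon\Big)^{1-p/2}\lesssim\|c\|_p^p .$$
Also $\int|\tilde g|^pd\nu_\varepsilon\lesssim\|c\|_p^p$. Applying (L) to $\tilde g-fu_\varepsilon$ gives an extension in $H^p$. ∎

### 3.3. Uniform minimality for a small exponent

**Proposition 3.2.** (UB) *implies* (M$_q$) *for some $q>0$.*

*Proof. Step 1: the weights.* Let $f_j=f_{a_j}$ be given by (N4) if $P_{10r}(a_j)$ meets $X$, and let $f_j=1$ otherwise. Put $\psi=\sum\chi_j\log|f/f_j|$. On $P_j$,
$$\psi-\log|f/f_j|=\sum_l\chi_l\log|f_j/f_l| .$$
By (N3) this is bounded in $C^2$ in the coordinates $w^j$, and it is zero if $j\notin S$. Thus $|f|e^{-\psi}\lesssim1$. Moreover $i\partial\bar\partial\psi\le C\beta$ on $P_j$ for $j\in S$, and $\psi$ is pluriharmonic on the other $P_j$. Set
$$h_j=|k_j|^{2n+4}(1+|w^j|^2),\qquad W=C_2\sum_{j\in S}h_j .$$
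Each $h_j$ is plurisubharmonic, $h_j\lesssim|k_j|^{n+1}$, and $i\partial\bar\partial h_j\gtrsim\beta$ on $P_j$. So $W-2\psi$ is plurisubharmonic if $C_2$ is large.

*Step 2: exponential integrability.* We claim that, for some $\gamma_0>0$ and all $a\in D$,
$$|W-W(a)|\lesssim1\ \text{ on }P_{r_0}(a),\qquad \int e^{\gamma(W-W(a))}|k_a|^{n+1}d\nu_\varepsilon\lesssim\delta(a)^n\quad(0<\gamma\le\gamma_0).\tag{3.3}$$
Let $t\ge\delta(a)$ and $z\in Q(a,t)$, and put $d_j=d(a_j,a)$. Call $j\in S$ *far* if $d_j\ge C_3t$, with $C_3$ large, and *near* otherwise.

We have $|z-a|\lesssim\sqrt t$, $|\partial\rho(a)\cdot(z-a)|\lesssim t$ and $|a_j-a|\lesssim\sqrt{d_j}$. For far $j$ it follows that
$$|w^j(z)-w^j(a)|\lesssim\sqrt{td_j}/\delta_j=\sqrt{t/d_j}\,|k_j(a)|^{-1}.$$
The gradient of $h_j$ in the coordinates $w^j$ is $\lesssim|k_j|^{2n+3}$. Hence $|h_j(z)-h_j(a)|\lesssim\sqrt{t/d_j}\,(\delta_j/d_j)^n$. By the Carleson condition on the shells $d_j\approx2^mt$, the sum of these differences over far $j$ is bounded.

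For $t\approx\delta(a)$, the near terms have sum $\lesssim\sum_{\rm near}\delta_j^n/\delta(a)^n\lesssim1$ on $P_{r_0}(a)$. This proves the first assertion. For general $t$, the positivity of the $h_j$ gives
$$W(z)-W(a)\le C+C\sum_{\rm near}|k_j(z)|^{n+1}.$$
By Lemma 2.1 (iii) and (2.2), $\int_{Q(a,t)}e^{\gamma(W-W(a))}d\nu_\varepsilon\lesssim t^n$ for small $\gamma$. Summing over $t=2^m\delta(a)$ proves (3.3).

*Step 3: the function $F_a$.* Choose $q$ with $s=q/(2-q)\in(0,\gamma_0]$. Let $a\in X$ and $w=w^a$. Take $\chi\in C_c^\infty(P_\kappa(a))$ equal to $1$ near $a$ and fixed in the coordinates $w$. Apply Lemma 2.2 to the form $(f_a/f)\bar\partial\chi$ and the weight
$$\varphi=W-W(a)-2\psi+\log\big(|k_a|^{2N}|w|^{2n}(1+|w|^2)\big).$$
On the support of this form, $i\partial\bar\partial\varphi\gtrsim\beta$ and $|f_a/f|^2e^{-\varphi}\lesssim1$. We obtain $u_\varepsilon$ with $\int|u_\varepsilon|^2e^{-\varphi}d\nu_\varepsilon\lesssim\delta(a)^n$. Since $u_\varepsilon$ is holomorphic near $a$ and $|w|^{-2n}$ is not integrable, $u_\varepsilon(a)=0$.

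By (2.1), $|f|^2e^\varphi\lesssim e^{W-W(a)}|k_a|^{2N-2n-2}$. Hölder's inequality, used as in Section 3.2, and (3.3) give $\int|fu_\varepsilon|^qd\nu_\varepsilon\lesssim\delta(a)^n$. Apply (L) to the holomorphic functions $\chi f_a-fu_\varepsilon$. The limit $F$ is divisible by $f$, and it satisfies $\|F\|_q^q\lesssim\delta(a)^n$ and $(F/f_a)(a)=1$.

By (N2), $F/f_a$ is bounded near $a$. So $|F/f_a|\ge\frac12$ on $P_{r_1}(a)$ for a uniform $r_1$. By (N1), a fixed multiple of $F$ has the required properties. ∎

Theorem 1.2 (a) follows from Lemma 3.1, Proposition 3.2 and part (b).

## 4. Construction of the extension operator

In Sections 4 and 5 we assume $n=2$.

### 4.1. Harmonic majorants on slices

Fix $a\in D$ and use the coordinates $w^a$. We represent directions by unit vectors $e$ and give $\mathbb P^1$ its invariant probability measure $de$. The set $E=\{e:|\ell_a(e)|\le\frac12\}$ has measure at least $\frac14$.

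For $\zeta\in P_\kappa(a)$ and $e\in E$, consider the convex slice $\Delta_{\zeta,e}=\{t\in\mathbb C:\zeta+te\in D\}$. Since $|\ell_a(e)|\le\frac12$, the Hessian of $\rho_a$ in the direction $e$ is bounded below. So, for a uniform $R$,
$$\{|t|<r_0/2\}\subset\Delta_{\zeta,e}\subset\{|t|<R\}.$$

**Lemma 4.1.** *Let $\|F\|_q^q\lesssim\delta(a)^2$ and $\zeta\in P_\kappa(a)$. For almost every $e\in E$, the function $\log^+F^*(\zeta+te)$ has a harmonic majorant $U_{\zeta,e}$ on $\Delta_{\zeta,e}$, and $\int_EU_{\zeta,e}(0)\,de\lesssim1$.*

*Proof.* Let $t\in\Delta=\Delta_{\zeta,e}$, $z=\zeta+te$ and $s=\operatorname{dist}(t,b\Delta)$. The concavity of $\delta$ gives $\delta(z)\gtrsim s\,\delta(a)$. If $t'\in b\Delta$, $|t'-t|\le2s$ and $\xi=\zeta+t'e$, then
$$d(z,\xi)\le\delta(z)+Cs\,\delta(a)\le K\delta(z),$$
so $F^*(z)\le\mathcal MF^*(\xi)$. These points $t'$ have harmonic measure $\gtrsim1$ from $t$, by Beurling's estimate. We may therefore take for $U_{\zeta,e}$ a fixed multiple of the Poisson integral of $\log^+\mathcal MF^*$.

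Comparison with supporting half-planes shows that harmonic measure from $0$ is at most a constant times arc length. By the position of $\Delta$ between two discs, it is at most a constant times angular measure. The average over $e\in E$ of these angular measures is the radial projection from $\zeta$ of the measure of the sphere onto a part of $bD\cap\{|w|\le R+1\}$. It is dominated by normalized surface measure, which is $\lesssim\delta(a)^{-2}d\sigma$ there. Hence
$$\int_EU_{\zeta,e}(0)\,de\lesssim\delta(a)^{-2}\int_{bD}(\mathcal MF^*)^q\,d\sigma\lesssim1 .\qquad∎$$

### 4.2. The $\bar\partial$-equation in top degree

**Lemma 4.2.** *Let $P\subset P_\kappa(a)$ be open. Let $\Psi\ge0$ be a measurable function on $D$, positive on $P$ and almost everywhere. Suppose that for each $\zeta\in P$ there is a set $E_\zeta\subset E$ of measure at least $\frac18$ with the following property. For $e\in E_\zeta$, the function $\log\Psi(\zeta+te)$ has a harmonic majorant $H_{\zeta,e}$ on $\Delta_{\zeta,e}$ such that*
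$$H_{\zeta,e}(0)\le\log\Psi(\zeta)+C .$$
*Then to each smooth $(0,2)$-form $\Omega$ with compact support in $P$ one can associate linearly a measurable $(0,1)$-form $\eta$, vanishing where $|w|>R+1$, such that*
$$\Psi|\eta|_a\lesssim\sup\Psi|\Omega|_a,\qquad \bar\partial(\phi\eta)=\phi\,\Omega\quad\text{for all }\phi\in\mathcal O(D)\text{ with }|\phi|\le\Psi .$$

The data are understood to be measurable in $(\zeta,e)$. In our applications $H_{\zeta,e}$ is a Poisson integral or a least harmonic majorant, and $E_\zeta$ is defined by an inequality, so this holds.

*Proof.* Let $m_{\zeta,e}$ be the holomorphic function on $\Delta_{\zeta,e}$ with $m_{\zeta,e}(0)=1$ and $\log|m_{\zeta,e}|=H_{\zeta,e}(0)-H_{\zeta,e}$. Put $m_\zeta(\zeta+te)=m_{\zeta,e}(t)/|E_\zeta|$ for $e\in E_\zeta$, and $m_\zeta=0$ elsewhere. Then $\Psi|m_\zeta|\lesssim\Psi(\zeta)$. For $\Omega=\Omega_0\,d\bar w_1\wedge d\bar w_2$, define
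$$\eta(w)=C_4\int\Omega_0(\zeta)\,m_\zeta(w)\,\frac{(\bar w_1-\bar\zeta_1)\,d\bar w_2-(\bar w_2-\bar\zeta_2)\,d\bar w_1}{|w-\zeta|^4}\,dV(\zeta).$$
The bound on $\Psi|\eta|_a$ holds because $|w-\zeta|^{-3}$ is locally integrable.

Let $h$ be a test function on $D$. In the coordinates $w=\zeta+te$, the volume element is a constant times $|t|^2dA(t)\,de$. Hence
$$\int\phi\,m_\zeta\sum_i\frac{\bar w_i-\bar\zeta_i}{|w-\zeta|^4}\frac{\partial h}{\partial\bar w_i}\,dV=\frac{C_5}{|E_\zeta|}\int_{E_\zeta}\int_{\Delta_{\zeta,e}}\frac{\phi\,m_{\zeta,e}}t\,\frac{\partial h}{\partial\bar t}\,dA\,de=-\pi C_5\,\phi(\zeta)h(\zeta),$$
by the Cauchy–Pompeiu formula on each slice. Since $\phi\,m_\zeta$ is bounded, Fubini's theorem applies. With $C_4=1/(\pi C_5)$ it gives $\bar\partial(\phi\eta)=\phi\Omega$. ∎

### 4.3. Definition of the operator

**Proposition 4.3.** *Assume* (UB) *and* (M$_q$), *and let $s>0$. For $N$ large there is a linear extension operator $\mathcal E:T^s(X)\to\mathcal O(D)$ such that*
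$$|\mathcal Eg|\lesssim\sum_{j\in S}c_j\,(1+|F_j|)\,|k_j|^N.\tag{4.1}$$

*Proof.* We keep the notation of Section 3.1. For $j,l\in S$ put
$$\omega_j=\frac{\chi_j\,\omega}{\phi_j},\qquad \omega_{jl}=\frac{(\chi_l\bar\partial\chi_j-\chi_j\bar\partial\chi_l)\wedge\omega}{\phi_j\phi_l}=-\omega_{lj}.$$
These forms are smooth, with compact support in $P_j$ and $P_j\cap P_l$ respectively. Since $\omega=0$ on $P_l$ for $l\notin S$,
$$\sum_j\phi_j\omega_j=\omega,\qquad\bar\partial\omega_j=\sum_l\phi_l\,\omega_{jl}.$$

Fix $j<l$ in $S$ with $j\sim l$. We check the hypothesis of Lemma 4.2 for $a=a_j$, $P=P_j$ and $\Psi=|\phi_j|+|\phi_l|$. Let $\zeta\in P_j$. Lemma 4.1, applied to $f\phi_j$ and $f\phi_l$, gives harmonic functions $U_e\ge0$ on the slices such that
$$\log\Psi\le U_e-\log|f|,\qquad\int_EU_e(0)\,de\lesssim1 .$$

Let $L(e)$ be the mean of $\log|f\phi_j|(\zeta+te)$ over $|t|=r$. Since $f\phi_j$ is normalized, $L\le C$. The average of $L$ over $\mathbb P^1$ is a spherical mean of $\log|f\phi_j|$, so it is at least the mean over the corresponding ball, which is $\ge-C$. By Chebyshev's inequality, $U_e(0)-L(e)\le C$ on a set $E_\zeta\subset E$ of measure at least $\frac18$.

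Let $e\in E_\zeta$. As $\phi_j$ has no zero on $|t|\le r$, the mean of $\log|f|$ over $|t|=r$ equals $L(e)-\log|\phi_j(\zeta)|$. By subharmonicity, its mean for harmonic measure from $0$ in any larger subdomain of the slice is at least as large. Exhausting the slice, we see that the subharmonic function $\log\Psi$ has a least harmonic majorant $H$, and that
$$H(0)\le U_e(0)-L(e)+\log|\phi_j(\zeta)|\le\log\Psi(\zeta)+C .$$

Lemma 4.2 and (3.2) now give a form $\eta_{jl}$ with
$$\bar\partial(\phi_l\eta_{jl})=\phi_l\omega_{jl},\qquad\bar\partial(\phi_j\eta_{jl})=\phi_j\omega_{jl},\qquad(|\phi_j|+|\phi_l|)\,|\eta_{jl}|_{a_j}\lesssim\min(c_j,c_l).$$
Put $\eta_{lj}=-\eta_{jl}$, and put $\eta_{jl}=0$ if $j=l$ or $j\not\sim l$. The form
$$\theta_j=\omega_j-\sum_l\phi_l\,\eta_{jl}$$
is closed, satisfies $|\theta_j|_{a_j}\lesssim c_j$, and vanishes outside a set where $|w^j|\lesssim1$. Lemma 2.3 gives $u_j$ with $\bar\partial u_j=\theta_j$ and $|u_j|\lesssim c_j$.

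The series $u=\sum\phi_ju_j$ converges locally uniformly. The supports of the $\theta_j$ form a locally finite family in $D$, since $\delta\lesssim\delta_j$ on them. By antisymmetry,
$$\bar\partial u=\sum_j\phi_j\omega_j-\sum_{j,l}\phi_j\phi_l\,\eta_{jl}=\omega .$$
So $\mathcal Eg=\tilde g-fu$ is an extension of $g$. It is linear in $g$ and satisfies (4.1). ∎

## 5. Estimate of the extension operator and necessity

### 5.1. The $H^p$ estimates

Apply $\mathcal M$ to (4.1), and use Lemma 2.1 with $A_j=(1+\mathcal MF_j)|k_j|^{N/2}$ and with $N/2$ in place of $N$. Together with (3.1), this proves the following.

**Proposition 5.1.** *Assume* (UB) *and* (M$_q$).

(i) *If $p<q$, or $p=q\le1$, then $\mathcal E$ is bounded from $T^p(X)$ to $H^p(D)$.*

(ii) *If $1<s<q<t$, $\|g\|_{s,X}^s\le\alpha\lambda^s$ and $\|g\|_{t,X}^t\le\alpha\lambda^t$, then $\|\mathcal Eg\|_q^q\lesssim\alpha\lambda^q$.*

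We say that $g$ is *of type* $(\alpha,\lambda)$ when it satisfies the two inequalities in (ii). To reach $p=q>1$, we improve the exponent by an iteration in the spirit of Shneiberg's stability theorem for interpolation scales.

**Lemma 5.2.** *Assume* (UB) *and* (M$_p$), *and fix $1<s<p<t$. There is $p_1\in(p,t)$ such that every $g$ of type $(\alpha,\lambda)$ has an extension $G$ with $\|G\|_{p_1}^{p_1}\lesssim\alpha\lambda^{p_1}$.*

*Proof.* Put $G=\mathcal Eg$, so that $\|G\|_p^p\lesssim\alpha\lambda^p$ by Proposition 5.1 (ii). For $\tau>0$ let
$$A(\tau)=\tau^{p-t}\int_{|G|\le\tau}|G|^td\sigma+\tau^{p-s}\int_{|G|>\tau}|G|^sd\sigma .$$
Then $\int_0^\infty A(\tau)\,d\tau/\tau\approx\|G\|_p^p$. Given $L>1$, we can therefore choose $\tau\in[e^L\lambda,e^{2L}\lambda]$ with $A(\tau)\lesssim\alpha\lambda^p/L$.

The Szegő projection $\Pi$ is bounded on $L^m(bD)$ for $1<m<\infty$ [PS]. Write $G=G'+G''$, where $G'=\Pi(G\mathbf 1_{|G|\le\tau})$, and put $g_1=G''|_X=g-G'|_X$. We apply Lemma 3.1 to the first expression with exponent $s$, and to the second with exponent $t$:
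$$\|g_1\|_{s,X}^s\lesssim\tau^{s-p}A(\tau),\qquad \|g_1\|_{t,X}^t\lesssim\alpha\lambda^t+\tau^{t-p}A(\tau).$$
Note that $\alpha\lambda^t\le e^{-(t-p)L}\tau^{t-p}\alpha\lambda^p$. If $L$ is fixed large enough, $g_1$ is thus of type $(\alpha_1,\tau)$ with $\alpha_1\tau^p=\frac12\alpha\lambda^p$. Moreover $\|G'\|_{p_1}^{p_1}\lesssim\tau^{p_1-p}\alpha\lambda^p$ for $p_1>p$.

By iteration we obtain $g=(G'_0+\dots+G'_{m-1})|_X+g_m$, where
$$\|g_m\|_{s,X}^s\le2^{-m}\alpha\lambda^s,\qquad\|G'_m\|_{p_1}^{p_1}\lesssim2^{-m}e^{2L(m+1)(p_1-p)}\alpha\lambda^{p_1}.$$
If $2L(p_1-p)<\log2$, the series $\sum G'_m$ converges in $H^{p_1}$ to the required extension. ∎

### 5.2. The necessary condition

**Proposition 5.3.** *Assume* (UB), *and let $p>0$ and $N>2/p$. Suppose that for every $a\in X$, each $g$ satisfying $[g]_b\le|k_a(b)|^N$ for all $b\in X$ has an extension $G$ with $\|G\|_p^p\lesssim\delta(a)^2$. Then* (M$_p$) *holds.*

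*Proof.* By Proposition 3.2, (M$_q$) holds for some $q>0$. Fix $a\in X$, put $w=w^a$, and let $F$ be the corresponding function of $H^q$. By Lemma 4.1 and Chebyshev's inequality, Lemma 4.2 applies to $\Psi=\max(1,F^*)$ and $P=P_\kappa(a)$. Note that $\Psi\approx1$ on $P$.

Let $\chi$ be as in Step 3 of Proposition 3.2, and put $\omega_i=\bar w_i|w|^{-2}\bar\partial\chi$ for $i=1,2$. Then $\sum w_i\omega_i=\bar\partial\chi$, so $\sum w_i\bar\partial\omega_i=0$. Hence $\bar\partial\omega_1=w_2\Omega$ and $\bar\partial\omega_2=-w_1\Omega$ for a smooth form $\Omega$ with compact support in $P$. Let $\eta$ be given by Lemma 4.2. Taking $\phi=1$ shows that $\bar\partial\eta=\Omega$. The forms
$$\theta_1=\omega_1-w_2\eta,\qquad\theta_2=\omega_2+w_1\eta$$
are closed and vanish where $|w|>R+1$. They satisfy $\sum w_i\theta_i=\bar\partial\chi$ and $\Psi|\theta_i|_a\lesssim1$.

Lemma 2.3 gives uniformly bounded functions $v_i,v_i'$ with $\bar\partial v_i=F\theta_i$ and $\bar\partial v_i'=\theta_i$. The functions
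$$Y_i=v_i-Fv_i',\qquad h=\chi-\sum w_iv_i',\qquad G_0=F\chi-\sum w_iv_i=Fh-\sum w_iY_i$$
are holomorphic. Moreover $h(a)=1$ and $|G_0|\lesssim|k_a|^{-1}$.

We claim that $[Y_i]_b\lesssim1$ for all $b\in X$. On the ball $P_\kappa(b)$, solve $\bar\partial y=\theta_i$ with $|y|\lesssim\sup_{P_{2\kappa}(b)}|\theta_i|_b$. The function $v_i-Fy$ is holomorphic and congruent to $Y_i$ modulo $f$. For $z\in P_{2\kappa}(b)$ we have $\sup_{P_\kappa(b)}|F|\le\Psi(z)$ and $|\theta_i(z)|_b\lesssim|\theta_i(z)|_a$. So $|Fy|\lesssim1$, which proves the claim.

By hypothesis, $k_a^NY_i|_X$ has an extension $Z_i$ with $\|Z_i\|_p^p\lesssim\delta(a)^2$. Put
$$F'=k_a^{N+1}G_0+k_a\sum w_iZ_i=k_a^{N+1}Fh+k_a\sum w_i\,(Z_i-k_a^NY_i).$$
The first expression and (2.1) give $|F'|\lesssim|k_a|^N+|Z_1|+|Z_2|$, so $\|F'\|_p^p\lesssim\delta(a)^2$. The second shows that $F'$ is divisible by $f$. It also shows that $F'/F$, which is holomorphic on $P_{r_1}(a)$, equals $1$ at $a$.

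By (N2), $F'/F$ is bounded on a smaller ball. So $|F'/F|\ge\frac12$ on a ball of uniform radius, and (N1) gives (M$_p$). ∎

### 5.3. Proof of Theorem 1.1

Suppose that $X$ is $H^p$-interpolating. Lemma 3.1 gives (UB), together with a bound for the extensions. If $[g]_b\le|k_a(b)|^N$ for all $b$, then (2.2) gives $\|g\|_{p,X}^p\lesssim\delta(a)^2$. So Proposition 5.3 gives (M$_p$).

Conversely, assume (UB) and (M$_p$). By Lemma 3.1, restriction maps $H^p$ into $T^p(X)$. If $p\le1$, Proposition 5.1 (i) finishes the proof.

Let $p>1$ and $N\ge3$. Every $g$ with $[g]_b\le|k_a(b)|^N$ is of type $(C\delta(a)^2,1)$. By Lemma 5.2, the hypothesis of Proposition 5.3 holds for some $p_1>p$, and so (M$_{p_1}$) holds. Proposition 5.1 (i) with $q=p_1$ provides the linear extension operator. ∎

The proof also shows that, in $\mathbb C^2$, the exponents for which $X$ is interpolating form an interval with left endpoint $0$. This interval does not contain its right endpoint if that endpoint exceeds $1$.

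## 6. Divided differences

We adapt the local interpolation of [AM1] to all the balls at once.

*Proof of Theorem 1.3.* If $G\in H^p$ extends $g$, the Hermite–Genocchi formula and Cauchy's estimates give $c^{(m)}(g,a)\lesssim G^*(a)$. The integral is then finite by (2.2).

For the converse, consider the normalized functions $f_a$, $a\in X$, in the coordinates $w^a$. Their closure is a compact family of functions which vanish at $0$ but not identically. For each of them there are unitary coordinates $(w',w_n)$ and a closed polydisc $\{|w'|\le s',\,|w_n|\le s\}$ in $\{|w|<\kappa\}$ such that the function has no zero on $\{|w'|\le s',\,|w_n|=s\}$. This property is stable under perturbation, and so is the number of zeros on the fibers.

By compactness, finitely many polydiscs suffice. There are thus $\kappa'>0$ and $m$ with the following property. For each $a\in X$, some such polydisc contains $P_{\kappa'}(a)$, and in it $X$ is a branched covering of the base with $l\le m$ sheets.

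Outside the discriminant, let $\lambda_1(w'),\dots,\lambda_l(w')$ be the distinct points of the fiber. Newton's interpolation polynomial
$$\sum_{i=1}^l g[\lambda_1,\dots,\lambda_i]\prod_{i'<i}(w_n-\lambda_{i'})$$
does not depend on their order. It is holomorphic and bounded by $Cc^{(m)}(g,a)$. By Riemann's theorem it extends to the polydisc, where it is an extension of $g$ because $X$ is reduced.

Therefore $g$ belongs to the space $T^p(X)$ defined with $\kappa'$ in place of $\kappa$. Conditions (UB) and (M$_q$) do not involve $\kappa$, so Theorem 1.1 or Theorem 1.2 (b) gives an extension in $H^p$. ∎

## 7. Examples

**Example 7.1 (Curves which continue across the boundary).** *Let $n=2$ and let $f$ be holomorphic near $\overline D$. Then $X$ satisfies* (UB) *and* (M$_p$) *for every $p$.*

We use Bautin's argument (see [FY]). Write $f(a+te)=\sum\alpha_l(a,e)t^l$ for $a\in\overline D$ and $e$ a Euclidean unit vector. The $\alpha_l$ are holomorphic in $(a,e)$. Noetherianity, Cartan's division theorem with bounds, and compactness give an integer $m$ such that $|\alpha_l|\le C^{l+1}\max_{i\le m}|\alpha_i|$ for all $l$. Hence, for a uniform $t_0>0$,
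$$|f(z)|\lesssim(1+|w^a(z)|)^m\sup_{P_\kappa(a)}|f|\qquad(|z-a|\le t_0).$$
The same bound holds on all of $D$. Indeed $\sup_{|z-a|\le t_0}|f|\gtrsim1$, and $|w^a(z)|\approx\delta(a)^{-1}$ when $z\in D$ and $|z-a|\ge t_0$.

By (2.1), $F_a=fk_a^N/\sup_{P_\kappa(a)}|f|$ satisfies (M$_p$). For $a$ near $bD$ and $R$ fixed, the same inequality bounds the normalized area of $X$ in $\{|w^a|<R\}$. On $D\cap\{|w^a|<R\}$, the measure $\mu_X$ is at most $C\delta(a)^2$ times this area. This gives (UB).

**Example 7.2 (Dependence on the exponent).** *Let $D$ be the unit ball of $\mathbb C^2$, let $\Lambda$ be a separated sequence in the unit disc, and let $X=\{z_1\in\Lambda\}$. Then $X$ satisfies* (UB). *It is $H^p$-interpolating if and only if Seip's upper density satisfies $D^+(\Lambda)<1/p$.*

The last condition means that $\Lambda$ is interpolating for the Bergman space $A^p$ of the disc [Se, HKZ]. The automorphisms of the disc lift to automorphisms of the ball, which preserve $\beta$ and induce isometries of $H^p$. So it is enough to check our conditions at points $a=(0,a_2)$, uniformly over the Möbius images of $\Lambda$.

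On the disc $\{z_1=\lambda\}$, the measure $\mu_X$ is a constant times $(1-|\lambda|^2)\,dA(z_2)$. Thus
$$\int|k_a|^4d\mu_X\lesssim\delta(a)^2\sum_\lambda(1-|\lambda|^2)^2\lesssim\delta(a)^2,$$
which is the Möbius invariant form of (UB).

Suppose that $\Lambda$ is interpolating for $A^p$ and that $0\in\Lambda$. Take $h\in A^p$ of controlled norm, equal to $1$ at $0$ and to $0$ on the rest of $\Lambda$. Put $F_a=\delta(a)^{-1/2}z_1h(z_1)k_a^N$. We have $\delta(a)^{-1/2}|z_1|\lesssim|k_a|^{-1/2}$. The function $h$ is bounded where $|z_1|\le\frac12$, and $|k_a|\lesssim\delta(a)$ elsewhere. Finally, the norm of $h(z_1)$ in $H^p(D)$ is comparable to that of $h$ in $A^p$. So a fixed multiple of $F_a$ satisfies (M$_p$), and Theorem 1.1 applies.

Conversely, suppose that $X$ is $H^p$-interpolating and that $\sum|x_\lambda|^p(1-|\lambda|)^2<\infty$. The function equal to $x_\lambda$ on $\{z_1=\lambda\}$ belongs to $T^p(X)$, by local Lagrange interpolation in $z_1$. The restriction to $\{z_2=0\}$ of an $H^p$ extension lies in $A^p$ [Ru, §7.2] and takes the values $x_\lambda$. So $\Lambda$ is interpolating for $A^p$.

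Since $D^+(\Lambda)$ can be any nonnegative number, every critical exponent occurs. In particular (M$_p$) cannot be omitted from Theorem 1.1, and Theorem 1.2 (a) does not hold with an exponent independent of $X$.

Finally, take $\Lambda$ of density zero but not a Blaschke sequence. Then $X$ is $H^p$-interpolating for all $p<\infty$. However, the function equal to $1$ on one disc and to $0$ on the others has no bounded extension.
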